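\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{center}
{\large\bf FUNCTIONAL LIMITS FOR OCCUPATION TIME FLUCTUATIONS OF INFINITE VARIANCE BRANCHING SYSTEMS IN CRITICAL AND LARGE DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue.5cm
\noindent
Bojdecki, Gorostiza and Talarczyk found the finite-dimensional limits of the occupation time fluctuations of the $(d,\alpha,\beta)$-branching particle system for $d\ge\alpha(1+\beta)/\beta$, and asked whether there is tightness in the $M_1$-topology or in the $S$-topology. We answer both questions, for every critical branching law in the domain of attraction of a $(1+\beta)$-stable law, $0<\beta<1$, and every initial configuration of asymptotic density one. In the critical dimension the distribution-valued process converges in $M_1$. In large dimensions it does not. Its graph converges instead to the graph of a stable L\'evy process whose jumps are filled in by explicit arcs. For each test function this gives convergence in $S$, and a geometric condition which is necessary and sufficient for convergence in $M_1$, and also in $M_2$. For a test function with non-zero integral the condition is that it does not change sign.

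\section{Introduction}

Let particles move independently in $\R^d$ as spherically symmetric $\alpha$-stable L\'evy processes, $0<\alpha\le2$. After an exponential time with parameter $V$, a particle is replaced at its current position by $\zeta$ particles, where $E\zeta=1$. Put
$$H(v)=E(1-v)^\zeta-1+v,\qquad 0\le v\le1 .$$
Our assumption on the branching is
\begin{equation}\tag{H}
H\ \text{varies regularly at $0$ with index } 1+\beta,\qquad 0<\beta<1 .
\end{equation}
This says exactly that $\zeta$ is in the domain of attraction of a $(1+\beta)$-stable law. The $(d,\alpha,\beta)$-branching system is the case $H(v)=v^{1+\beta}/(1+\beta)$.

Let $N_t$ be the counting measure of the particles at time $t$, $\lambda$ Lebesgue measure, and $B_R$ the ball of radius $R$ about the origin. The initial state may be deterministic or random. It is independent of the motions and branchings, and we assume only that
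\begin{equation}\tag{D}
N_0(B_R)/\lambda(B_R)\to1\quad\text{a.s. as } R\to\infty .
\end{equation}
With $\cT_t$ the semigroup of the motion, $E(N_s|N_0)=N_0\cT_s$. For a norming $F_T$ and $0\le t\le1$ we study
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-N_0\cT_s)\,ds,\qquad
\overline X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\lambda)\,ds .
\end{equation}
For Poisson and equilibrium initial states these two processes will be shown to be uniformly close.

The study of such fluctuations with $\beta<1$ goes back to Iscoe (1986), for superprocesses. For the $(d,\alpha,\beta)$-system with Poisson initial state, Bojdecki et al (2007a) obtained a functional limit theorem with a continuous limit when $\alpha/\beta<d<\alpha(1+\beta)/\beta$. Our starting point is Theorem 2.2 of Bojdecki et al (2007b), which concerns the {\it critical dimension} $d=\alpha(1+\beta)/\beta$ and the {\it large dimensions} $d>\alpha(1+\beta)/\beta$. It states that $\overline X_T$ converges to a stable L\'evy process in the sense of finite-dimensional distributions and of space-time random fields. The limit has jumps, which rules out the $J_1$-topology. The authors left open whether tightness holds in the $M_1$-topology of Skorohod (1956) or the $S$-topology of Jakubowski (1997).

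Mi\l o\'s (2009) extended that theorem to the equilibrium initial state, with the same branching law and the same modes of convergence. Inhomogeneous Poisson initial states are treated in Bojdecki et al (2009), and quasi-homogeneous ones, for binary branching, in Bojdecki et al (2010). Talarczyk (2026) obtains $M_1$-convergence for the event counting process of a critical marked Hawkes process through a related branching system. We know of no functional limit theorem for \eqref{XT} when $\beta<1$ and $d\ge\alpha(1+\beta)/\beta$.

Here we find the limit of the whole path, under (H) and (D). The answer to the $M_1$ question turns out to depend on the dimension: it is positive in the critical dimension and negative above it. The answer to the $S$ question is positive for every test function. We also show that (D) cannot be weakened among configurations with $N_0(B_R)=O(R^d)$.

A similar picture is known for heavy-tailed moving averages (Avram and Taqqu, 1992, Louhichi and Rio, 2011, Balan et al, 2016). We take from the last paper the device of proving $S$-convergence by subtracting two $M_1$-convergent processes. Limits with decorated jumps appear in Whitt (2002, Chapter 15), Freitas et al (2024) and Chevyrev et al (2024), and our metric on curves is of the kind used in the last of these. That the shape of the decorations decides $M_1$- and $M_2$-convergence is known from Melbourne and Varandas (2020) and Freitas et al (2024).

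In large dimensions we use the martingale description of the system (cf. Dawson, 1993, and Birkner and Z\"ahle, 2007, for finite variance), and approximate $X_T$ uniformly by the contribution of finitely many branching events. That estimate loses a logarithmic factor in the critical dimension. There we use the Laplace equation, as Bojdecki et al (2007b) do, and observe that it gives a sub-Gaussian bound on the downward increments. This one-sided bound suffices for $M_1$-tightness.

The results are stated in Section 2 and proved in Section 3. Section 4 discusses their interpretation and limitations.

\section{Results}

Throughout, $d\ge\alpha(1+\beta)/\beta$, so $d>2\alpha$. We write $\lambda(f)=\int f\,dx$, and $\Rightarrow$ and $\Rightarrow_f$ for convergence in law and of finite-dimensional distributions. Constants $C,c$ may change from line to line. The motion has transition density $p_t$ and generator $\Delta_\alpha=-(-\Delta)^{\alpha/2}$. Let $G_u=\int_0^u\cT_r\,dr$. The operator $G=G_\infty$ has kernel $C_{\alpha,d}|x-y|^{\alpha-d}$, with $C_{\alpha,d}=\Gamma(\frac{d-\alpha}2)/(2^\alpha\pi^{d/2}\Gamma(\frac\alpha2))$. The distribution $\varphi\mapsto G_u\varphi(x)$ is denoted $G_u\delta_x$.

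Let $w(x)=(1+|x|)^{-d-\alpha}$. Then
$$[\varphi]=\sup_x\frac{|\varphi(x)|+|\Delta_\alpha\varphi(x)|}{w(x)}+\int|x|\,|\varphi(x)|\,dx$$
is a continuous norm on the Schwartz space $\cS=\cS(\R^d)$. Let $\psi_j$, $j\in\mathbb N^d$, be the Hermite functions and $e_j=(1+|j|)^{-k}\psi_j$. Fix $k$ so large that $\sum_j[e_j]<\infty$. Our processes take values in the Hilbert space $\cS_{-k}\subset\cS'$ with norm
\begin{equation}\label{norm}
\|y\|=\Big(\sum_j\la y,e_j\ra^2\Big)^{1/2}\le\sum_j|\la y,e_j\ra| .
\end{equation}

\begin{definition}{\rm
Let $\mathcal E$ be $\R$ or $\cS_{-k}$. A {\it curve} is a continuous map from a compact interval into $[0,1]\times\mathcal E$. The Fr\'echet distance $\rho$ of two curves is the infimum of their uniform distance over all non-decreasing continuous reparametrizations by $[0,1]$. Curves at distance $0$ are identified. For a cadlag path $y$, the curve $\gr y$ is the graph of $y$ with each jump filled in by a straight segment. The $M_1$-distance of $y_1$ and $y_2$ is $\rho(\gr y_1,\gr y_2)$. Their $M_2$-distance is the Hausdorff distance between the ranges of $\gr y_1$ and $\gr y_2$.}
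\end{definition}

For large $T$ define $a_T$ by $(1+\beta)TH(1/a_T)=1$. In large dimensions we take $F_T=a_T$. In the critical dimension we define $F_T$ by
\begin{equation}\label{FT}
(1+\beta)\,T\int_1^Tr^{1/\beta}H\big(r^{-1/\beta}/F_T\big)\,dr=1 .
\end{equation}

Let $\Pi$ be a Poisson random measure on $[0,1]\times\R^d\times(0,\infty)$ with intensity
$$\widehat\Pi=ds\,dx\,\nu(dz),\qquad \nu(dz)=\frac{V\beta}{\Gamma(1-\beta)}\,z^{-2-\beta}dz .$$
In large dimensions put
$$X(t)=\int_{\{s\le t\}}z\,G\delta_x\;(\Pi-\widehat\Pi)(ds,dx,dz).$$
Let $X^\sharp$ be obtained from the graph of $X$ by filling in the jump due to each atom $(s,x,z)$ of $\Pi$ with the arc
\begin{equation}\label{arc}
u\mapsto\big(s,\ X(s-)+z\,G_u\delta_x\big),\qquad 0\le u\le\infty .
\end{equation}
The proof will show that $X$ is cadlag in $\cS_{-k}$ and that $X^\sharp$ is a curve.

\begin{theorem}\label{main}
Assume (H) and (D), and let $T\to\infty$.

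\noindent
(a) If $d>\alpha(1+\beta)/\beta$, then $\gr X_T\Rightarrow X^\sharp$ with respect to $\rho$, and $X_T\Rightarrow_fX$.

\noindent
(b) If $d=\alpha(1+\beta)/\beta$, then $X_T\Rightarrow\lambda\xi$ in $D([0,1],\cS_{-k})$ with the $M_1$-topology, and $X_T\Rightarrow_f\lambda\xi$. Here $\xi$ is the spectrally positive stable L\'evy process with
$$Ee^{-\theta\xi_t}=e^{t\kappa\theta^{1+\beta}},\quad\theta\ge0,\qquad
\kappa=\frac{V\sigma_d\,C_{\alpha,d}^{1+\beta}}{\alpha(1+\beta)},$$
and $\sigma_d$ is the area of the unit sphere.
\end{theorem}

For $\varphi\in\cS$, let $Z(\varphi)$ be the closed set of points $x$ such that $\varphi$ has mean zero on every sphere centered at $x$.

\begin{theorem}\label{class}
Assume (H), (D) and $d>\alpha(1+\beta)/\beta$, and let $\varphi\in\cS$.

\noindent
(a) $\la X_T,\varphi\ra\Rightarrow\la X,\varphi\ra$ in the $S$-topology.

\noindent
(b) The following are equivalent:
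\begin{itemize}
\item[(i)] $\la X_T,\varphi\ra\Rightarrow\la X,\varphi\ra$ in the $M_1$-topology;
\item[(ii)] $\la X_T,\varphi\ra\Rightarrow\la X,\varphi\ra$ in the $M_2$-topology;
\item[(iii)] $u\mapsto G_u\varphi(x)$ is monotone for every $x$;
\item[(iv)] $\varphi$ does not change sign on any connected component of $\R^d\setminus Z(\varphi)$.
\end{itemize}
If $\lambda(\varphi)\ne0$, they hold if and only if $\varphi\ge0$ or $\varphi\le0$.
\end{theorem}

By the equilibrium state we mean the limit in law, as $t\to\infty$, of the system started from a Poisson field with intensity $\lambda$ (cf. Gorostiza and Wakolbinger, 1991).

\begin{proposition}\label{center}
Assume (H). If $N_0$ is Poisson with intensity $\lambda$, or is the equilibrium state, then (D) holds and $E\sup_{t\le1}\|\overline X_T(t)-X_T(t)\|\to0$. Hence Theorems \ref{main} and \ref{class} hold for $\overline X_T$.
\end{proposition}

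\begin{proposition}\label{nec}
Assume (H), and let $N_0$ be deterministic with $N_0(B_R)=O(R^d)$. If $X_T(1)$ has the limit law given in Theorem \ref{main}, then (D) holds.
\end{proposition}

\begin{remarks}{\rm
(1) For $H(v)=v^{1+\beta}/(1+\beta)$ the normings are $T^{1/(1+\beta)}$ and $(T\log T)^{1/(1+\beta)}$. Integration in time against a space-time test function is $\rho$-continuous, and our proofs work on any interval $[0,\tau]$. So Theorem \ref{main} and Proposition \ref{center} contain Theorem 2.2 of Bojdecki et al (2007b) and its equilibrium version.

\noindent
(2) Theorem \ref{main}(b) implies convergence in the $M_1$-topology on $D([0,1],\cS')$ of Ledger (2016), and convergence of every $\la X_T,\varphi\ra$ in $M_1$, hence in $S$. In large dimensions $X_T$ is not tight in Ledger's topology, by Theorem \ref{class}(b).

\noindent
(3) Condition (iv) does not involve $\alpha$ or the branching law. It can hold for functions that change sign, for instance if $\varphi$ is odd in $x_1$ and non-negative for $x_1>0$.

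\noindent
(4) Theorem \ref{main}(a) gives limits of path functionals even when (iv) fails. For example, $\sup_t\la X_T(t),\varphi\ra$ converges in law to the supremum of $\la X(s-),\varphi\ra+zG_u\varphi(x)$ over $0\le u\le\infty$ and the atoms $(s,x,z)$ of $\Pi$.}
\end{remarks}

\section{Proofs}

By conditioning, in the proofs of the theorems we may take $N_0=\mu$ deterministic. A particle started at the origin contributes at most $2G|\varphi|(0)/F_T\le C[\varphi]/F_T$ to $E\sup_t|\la X_T(t),\varphi\ra|$. We therefore discard such particles, and then
\begin{equation}\label{dom}
\mu(B_R)\le C\lambda(B_R)\quad\text{for all }R>0 .
\end{equation}

Let $\cR$ be the class of non-negative, radial, radially non-increasing functions. It contains $p_t$. It is closed under sums, products, minima, convolutions, and composition with non-negative non-decreasing functions.

\begin{lemma}\label{mean}
(i) For $f\in\cR$ and $s\ge0$, $E\la N_s,f\ra=\la\mu\cT_s,f\ra\le C\lambda(f)$.

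\noindent
(ii) The density $m_t=p_t*\mu$ of $\mu\cT_t$ satisfies $m_t(x_t)\to1$ whenever $t\to\infty$ and $|x_t|=o(t^{1/\alpha})$.
\end{lemma}
{\bf Proof.} The function $\cT_sf\in\cR$ is a mixture of indicators of centered balls, so (i) follows from \eqref{dom}. In particular $p_1=\int\one_{B_R}\lambda(B_R)^{-1}\varpi(dR)$, where $\varpi$ is an absolutely continuous probability measure with $\int R^{-d}\varpi(dR)<\infty$. By scaling,
\begin{equation}\label{mt}
m_t(x)=\int_0^\infty\frac{\mu(x+B_{Rt^{1/\alpha}})}{\lambda(B_{Rt^{1/\alpha}})}\,\varpi(dR).
\end{equation}
The translated ball lies between the centered balls of radii $Rt^{1/\alpha}\pm|x|$. So for $x=x_t$ the integrand tends to $1$ by (D), and it is eventually bounded by $C(1+1/R)^d$. \hfill$\Box$
\medskip

Put $h(v)=H(v)/v$. As $H'$ is increasing and concave with $H'(0)=0$, the same is true of $h$. For $v>1$ set $h(v)=h(1)$ and $H(v)=vh(v)$. Concavity and Potter's bound give, for any $0<\beta'<\beta$,
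\begin{equation}\label{h}
h(\theta v)\le\theta h(v)\quad(\theta\ge1,\ v\ge0),\qquad
h(\eps v)\le C\eps^{\beta'}h(v)\quad(0<\eps,v\le1).
\end{equation}
The norming $a_T$ varies regularly with index $1/(1+\beta)$, so $T^{1/2}\ll a_T\ll T$.

By Bingham et al (1987, Theorem 8.1.6), (H) is equivalent to regular variation of $P(\zeta>n)$ with index $-1-\beta$, and then $P(\zeta>n)\sim\beta H(1/n)/\Gamma(1-\beta)$. Let $\nu_T$ be $TV$ times the law of $(\zeta-1)/a_T$. With Karamata's theorem we get, for $\eps>0$ and $0\le q<1+\beta$,
\begin{equation}\label{kar}
\int_{z>\eps}z^q\,d\nu_T\to\int_{z>\eps}z^q\,d\nu,\qquad
\int_{|z|\le\eps}z^2\,d\nu_T\to\int_{z\le\eps}z^2\,d\nu=C\eps^{1-\beta}.
\end{equation}

Let $\Pi_T$ have an atom at $(s,x,z)$ when a particle at $x$ is replaced at time $Ts$ by $1+a_Tz$ particles. Its compensator is $\widehat\Pi_T=ds\,N_{Ts}(dx)\,\nu_T(dz)$. For $A\subset\R^d\times\R$ define
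\begin{align*}
M_T^A(t,f)&=\int_{[0,t]\times A}zf(x)\,d(\Pi_T-\widehat\Pi_T),\\
Y_T^A(t)&=\int_{[0,t]\times A}z\,G_{T(t-s)}\delta_x\,d(\Pi_T-\widehat\Pi_T).
\end{align*}
For the functions used below the integrals converge absolutely, by Lemma \ref{mean}(i) and $E\zeta<\infty$. Fubini's theorem gives
\begin{equation}\label{fub}
\la Y_T^A(t),\varphi\ra=\int_0^{Tt}M_T^A(t-u/T,\cT_u\varphi)\,du .
\end{equation}
For $0<\eps<1$ let $A_\eps=\{|x|\le1/\eps\}\times(\eps,\infty)$ and $Y_T^\eps=Y_T^{A_\eps}$. Put $O_T=(F_T/a_T)X_T$.

\begin{lemma}\label{approx}
Let $\varphi\in\cS$, and in the critical dimension assume $\lambda(\varphi)=0$. There is a function $\eta$ with $\eta(0+)=0$ such that, for $T\ge T_0(\eps)$,
$$E\sup_{t\le1}|\la O_T(t),\varphi\ra|\le C[\varphi],\qquad
E\sup_{t\le1}|\la O_T(t)-Y_T^\eps(t),\varphi\ra|\le\eta(\eps)[\varphi].$$
Here $C$, $\eta$ and $T_0$ do not depend on $\varphi$.
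\end{lemma}
{\bf Proof.} We may assume $[\varphi]=1$. First let $\mu$ be finite. For smooth $f$ with bounded derivatives, It\^o's formula gives
$$\la N_t,f\ra-\la\mu,f\ra-\int_0^t\la N_s,\Delta_\alpha f\ra ds=a_TM_T^{\R^d\times\R}(t/T,f)+L(t,f),$$
where $L$ is the martingale due to the motions. Replace $(t,f)$ by $(Tt-u,\cT_u\varphi)$ and integrate over $0\le u\le Tt$. Since $\int_0^r\Delta_\alpha\cT_u\varphi\,du=\cT_r\varphi-\varphi$, the left side becomes $a_T\la O_T(t),\varphi\ra$. By \eqref{fub},
$$\la O_T(t)-Y_T^{\R^d\times\R}(t),\varphi\ra=\frac1{a_T}\int_0^{Tt}L(Tt-u,\cT_u\varphi)\,du .$$
For $f=\cT_u\varphi$, both $|f|$ and $|\Delta_\alpha f|$ are at most $\cT_uw$, which is in $\cR$ and is bounded by $C(1+u)^{-d/\alpha}$. Hence
\begin{align*}
EL(T,f)^2&=\int_0^T\la\mu\cT_s,\Delta_\alpha(f^2)-2f\Delta_\alpha f\ra ds\\
&\le\la\mu\cT_T,f^2\ra+2\int_0^T\la\mu\cT_s,|f\Delta_\alpha f|\ra ds\le CT(1+u)^{-d/\alpha}.
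\end{align*}
Doob's inequality and $d>2\alpha$ now give
\begin{equation}\label{motion}
E\sup_{t\le1}|\la O_T(t)-Y_T^{\R^d\times\R}(t),\varphi\ra|\le CT^{1/2}/a_T\to0 .
\end{equation}
The constant depends on $\mu$ only through \eqref{dom}. Both processes are sums over the initial particles which converge in $L^1$, in the supremum norm. So \eqref{motion} holds for infinite $\mu$ too.

Put $d'=d$ in large dimensions and $d'=d+1$ in the critical one. Then
$$|\cT_u\varphi|\le Cw_u,\qquad w_u:=\cT_uw\wedge(1+u)^{-d'/\alpha}\in\cR .$$
In the critical case this follows from Fourier inversion, because $\lambda(\varphi)=0$ implies $|\widehat\varphi(y)|\le|y|$. We have $\|w_u\|_q\le C(1+u)^{-d'(q-1)/(\alpha q)}$ and $d'\beta>\alpha(1+\beta)$. So we can fix $q\in(1,1+\beta)$ with
\begin{equation}\label{int}
\int_0^\infty(\|w_u\|_q+\|w_u\|_2)\,du<\infty .
\end{equation}

Let $1<r\le2$, $A=U\times J$, and $|f|\one_U\le f^*\in\cR$. By the Burkholder--Davis--Gundy inequality, $E\sup_t|M_T^A(t,f)|^r$ is at most a constant times the expected sum of the $r$-th powers of the absolute values of the jumps. Lemma \ref{mean}(i) then yields
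\begin{equation}\label{bdg}
E\sup_{t\le1}|M_T^A(t,f)|\le C\|f^*\|_r\Big(\int_J|z|^r\,d\nu_T\Big)^{1/r}.
\end{equation}
Take $U=\R^d$, with $(J,r)=([-1,1],2)$ and then $(J,r)=((1,\infty),q)$. Together with \eqref{kar}--\eqref{int}, this proves the first assertion.

For the second, let $U_\eps=\{|x|>1/\eps\}$, and let $w_u^\eps$ be the minimum of $w_u$ and its value at $|x|=1/\eps$. For large $T$ the relevant part of the complement of $A_\eps$ is the disjoint union of $\R^d\times[-\eps,\eps]$, $U_\eps\times(\eps,1]$ and $U_\eps\times(1,\infty)$. Applying \eqref{bdg} with $r=2,2,q$ respectively,
\begin{equation}\label{small}
\int_0^\infty E\sup_{t\le1}|M_T^{A_\eps^c}(t,\cT_u\varphi)|\,du
\le C\int_0^\infty\big(\eps^{(1-\beta)/2}\|w_u\|_2+\|w_u^\eps\|_2+\|w_u^\eps\|_q\big)du .
\end{equation}
The right side tends to $0$ with $\eps$, by \eqref{int} and dominated convergence. We conclude by \eqref{fub} and \eqref{motion}. \hfill$\Box$
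\medskip

\noindent
{\bf Proof of Theorem \ref{main}(a).} Here $O_T=X_T$.

{\it Step 1. The large branching events.} For $\varphi\in C_c^\infty$, Lemmas \ref{mean} and \ref{approx} and $a_T=o(T)$ give $\int_0^t\la N_{Ts},\varphi\ra ds\to t\lambda(\varphi)$ in probability. Thus
\begin{equation}\label{lln}
ds\,N_{Ts}(dx)\to ds\,dx\quad\text{vaguely, in probability.}
\end{equation}
By \eqref{kar}, $\widehat\Pi_T\to\widehat\Pi$ weakly on $[0,1]\times A_\eps$, in probability.

Let $f\ge0$ be bounded and continuous on $[0,1]\times A_\eps$, and zero elsewhere. Branchings are never simultaneous and the compensator is continuous in time, so
$$\exp\Big\{-\int_{s\le t}f\,d\Pi_T+\int_{s\le t}(1-e^{-f})\,d\widehat\Pi_T\Big\}$$
is a local martingale. Stop it when $\widehat\Pi_T([0,t]\times A_\eps)$ reaches $\widehat\Pi([0,1]\times A_\eps)+1$. The stopped martingale is bounded uniformly in $T$, and the probability of stopping before time $1$ tends to $0$. Hence $Ee^{-\Pi_T(f)}\to\exp\{-\widehat\Pi(1-e^{-f})\}$. That is, $\Pi_T\Rightarrow\Pi$ as finite point measures on $[0,1]\times A_\eps$.

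{\it Step 2. The truncated processes.} Define $X^\eps$ and $X^{\eps\sharp}$ like $X$ and $X^\sharp$, with $\Pi$ and $\widehat\Pi$ restricted to $[0,1]\times A_\eps$. The map $(u,x)\mapsto G_u\delta_x$ is bounded and continuous from $[0,\infty]\times\R^d$ to $\cS_{-k}$, by \eqref{norm} and $|G_ue_j|\le C[e_j]$. By \eqref{lln}, the mass of $[t-\delta,t]\times B_{1/\eps}$ under $ds\,N_{Ts}(dx)$ is small uniformly in $t$ when $\delta$ is small and $T$ is large. Off that strip, $G_{T(t-s)}\delta_x\to G\delta_x$ uniformly for $|x|\le1/\eps$. With \eqref{kar} and \eqref{lln} we get, uniformly in $t$ and in probability,
$$\int_{[0,t]\times A_\eps}z\,G_{T(t-s)}\delta_x\,d\widehat\Pi_T\to tc_\eps,\qquad c_\eps=\int_{A_\eps}z\,G\delta_x\,dx\,\nu(dz).$$
So $Y_T^\eps$ may be replaced by
$$y_T(t)=\sum_iz_i^T\,G_{T(t-s_i^T)^+}\delta_{x_i^T}-tc_\eps ,$$
where the sum is over the atoms of $\Pi_T$ in $[0,1]\times A_\eps$. By Step 1 and Skorohod's representation we may suppose that these atoms converge a.s. to the atoms $(s_i,x_i,z_i)$ of $\Pi$ in that set, with $0<s_1<\dots<s_n<1$.

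We match $\gr y_T$ with $X^{\eps\sharp}$ as follows. For $0\le u\le\sqrt T$, match the time $s_i^T+u/T$ with the point $u$ of the $i$-th arc. Then let $\gr y_T$ pause while the rest of the arc is traversed. Match the remaining time intervals linearly. By the continuity of $G_u\delta_x$, including at $u=\infty$, the uniform distance tends to $0$. Hence $\gr Y_T^\eps\Rightarrow X^{\eps\sharp}$. Also $y_T(t)\to X^\eps(t)$ when $t$ is none of the $s_i$, so $Y_T^\eps\Rightarrow_fX^\eps$.

{\it Step 3. Removal of the truncation.} Enumerate all the atoms of $\Pi$, and insert into $[0,1]$ an interval of length $2^{-i}$ at the time of the $i$-th atom. Identify each inserted interval with $[0,\infty]$. This gives a common continuous parametrization of all the curves $X^{\eps\sharp}$, each being constant on the intervals of the atoms it does not use.

Let $M^\eps$ be defined like $M_T^{A_\eps}$, with $\Pi$ in place of $\Pi_T$. At the point with time $t$ and arc parameter $u$, the value of $X^{\eps\sharp}$ on $\varphi$ is
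$$\int_0^uM^\eps(t,\cT_r\varphi)\,dr+\int_u^\infty M^\eps(t-,\cT_r\varphi)\,dr ,$$
where $u$ is arbitrary if $t$ is not the time of an atom. The estimates \eqref{bdg} and \eqref{small} hold equally for $\Pi$ and $\nu$. With \eqref{norm} they show that, for $\eps'<\eps$, the expected uniform distance of $X^{\eps'\sharp}$ and $X^{\eps\sharp}$ is at most $C\eta(\eps)$. So these curves converge uniformly, in $L^1$. The limit is continuous and is the curve $X^\sharp$ described in \eqref{arc}. In particular $X$ is cadlag in $\cS_{-k}$.

Finally, Lemma \ref{approx} and \eqref{norm} give
$$\limsup_TE\sup_t\|X_T(t)-Y_T^\eps(t)\|\le C\eta(\eps).$$
Both assertions follow from Step 2 and Billingsley (1999, Theorem 3.2). \hfill$\Box$
\medskip

\noindent
{\bf Proof of Theorem \ref{main}(b).} Now $d/\alpha=1+1/\beta$. Let $\varphi_0\in\cR$ be the standard Gaussian density, $g=G\varphi_0$, $g_T=G_T\varphi_0$ and $\xi_T=\la X_T,\varphi_0\ra$. Then $g,g_T\in\cR$ and $\lambda(g_T)=T$. Moreover $g$ is bounded, $g(x)\sim C_{\alpha,d}|x|^{\alpha-d}$ at infinity, and $g\in L^2$.

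{\it Step 1. The norming.} Put $\omega_T(r)=Tr^{1+1/\beta}H(r^{-1/\beta}/F_T)$. By \eqref{FT}, $F_T\to\infty$ and
\begin{equation}\label{om}
\int_1^T\omega_T(r)\frac{dr}r=\frac1{1+\beta}.
\end{equation}
Fix $R>1$. By the uniform convergence theorem for regularly varying functions, for large $T$ the values of $\omega_T$ on any interval $[r,Rr]\subset[1,T]$ differ by a factor of at most $2$. So $\omega_T\le2/\log R$ on $[1,T]$, and therefore
\begin{equation}\label{sup}
\overline\omega_T:=\sup_{1\le r\le T}\omega_T(r)\to0 .
\end{equation}
In particular $TH(1/F_T)\to0$, which means that $a_T/F_T\to0$. Applying Lemma \ref{approx} to $e_j-\lambda(e_j)\varphi_0$, we obtain
$$E\sup_{t\le1}\|X_T(t)-\lambda\xi_T(t)\|\le Ca_T/F_T\to0 .$$
It remains to prove that $\xi_T\Rightarrow_f\xi$ and that $\xi_T$ is $M_1$-tight.

For $0<\delta\le1$ let $\Lambda_\delta=\{x:1/\delta\le|x|^\alpha\le\delta T\}$. If $|x|^\alpha>\delta T$, then $g_T(x)\le C(\delta T)^{-1/\beta}$. So by \eqref{h},
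\begin{equation}\label{out}
H(g_T/F_T)\one_{\Lambda_\delta^c}\le CH(1/F_T)\one_{\{|x|^\alpha<1/\delta\}}+C\delta^{-1/\beta}h(T^{-1/\beta}/F_T)\,g_T/F_T .
\end{equation}
The right side is in $\cR$, and $T$ times its integral is at most
\begin{equation}\label{out2}
C\delta^{-d/\alpha}\omega_T(1)+C\delta^{-1/\beta}\omega_T(T)\le C\delta^{-d/\alpha}\overline\omega_T .
\end{equation}
The substitution $r=|x|^\alpha$ gives
\begin{equation}\label{polar}
T\int_{\Lambda_\delta}H(|x|^{\alpha-d}/F_T)\,dx=\frac{\sigma_d}\alpha\int_{1/\delta}^{\delta T}\omega_T(r)\frac{dr}r .
\end{equation}
Taking $\delta=1$ in the last three formulas, we get
\begin{equation}\label{bd}
T\lambda\big(H(g_T/F_T)\big)\le C .
\end{equation}

{\it Step 2. The Laplace transform.} Let $\chi\ge0$ be a step function on $[0,1]$ and $\Psi(x,s)=\varphi_0(x)\chi(s/T)/F_T$. With $N^x$ the system started from one particle at $x$, put
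\begin{align*}
v(x,s)&=1-E\exp\Big\{-\int_s^T\la N^x_{u-s},\Psi(\cdot,u)\ra du\Big\},\\
n(x,s)&=\int_s^T\cT_{u-s}\Psi(\cdot,u)(x)\,du .
\end{align*}
The Feynman--Kac formula, applied as in Bojdecki et al (2007b), gives
\begin{equation}\label{eq}
(n-v)(\cdot,s)=\int_s^T\cT_{u-s}\big[\Psi v+VH(v)\big](\cdot,u)\,du .
\end{equation}
Also $0\le v\le n\le\|\chi\|_\infty g_T/F_T$, and $n(\cdot,s)\in\cR$. The families of the initial particles are independent, so
\begin{align}
\log Ee^{-\int\chi\,d\xi_T}&=\la\mu,\log(1-v(\cdot,0))+n(\cdot,0)\ra\notag\\
&=\la\mu,\log(1-v(\cdot,0))+v(\cdot,0)\ra+\int_0^T\la\mu\cT_s,[\Psi v+VH(v)](\cdot,s)\ra ds.\label{lap}
\end{align}

{\it Step 3. Finite-dimensional distributions.} Fix $\chi$. By Lemma \ref{mean}(i), the first term in \eqref{lap} is $O(F_T^{-2})$ and the term with $\Psi v$ is $O(T/F_T^2)$. Both tend to $0$. The remaining term is $\int_0^1I_T(s)ds$, where
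$$I_T(s)=VT\int H(v(x,Ts))\,m_{Ts}(x)\,dx .$$
By \eqref{bd} and Lemma \ref{mean}(i), $I_T\le C$.

Let $s\in(0,1)$ be a continuity point of $\chi$. Choose $\delta=\delta_T\to0$ so slowly that $\delta^{-d/\alpha}\overline\omega_T\to0$. By \eqref{out}, \eqref{out2} and Lemma \ref{mean}(i), the contribution of $\Lambda_\delta^c$ to $I_T(s)$ tends to $0$. By \eqref{om}, the quantity \eqref{polar} tends to $\sigma_d/(\alpha(1+\beta))$. We claim that, uniformly for $x\in\Lambda_\delta$,
\begin{equation}\label{claim}
m_{Ts}(x)\to1,\qquad F_T\,v(x,Ts)\,|x|^{d-\alpha}\to C_{\alpha,d}\,\chi(s).
\end{equation}

The first limit is Lemma \ref{mean}(ii). For the second, note that $\chi$ is constant on some interval $[s,s+c]$. Hence
$$|F_Tn(x,Ts)-\chi(s)g(x)|\le C\int_{cT}^\infty\cT_u\varphi_0(x)\,du\le CT^{-1/\beta}\le C\delta^{1/\beta}g(x).$$
Next let $0<\beta'<\beta$ and $b=(d-\alpha)(1+\beta')$, so that $\alpha<b<d$. The potential of $|x|^{-b}$ is $C|x|^{\alpha-b}$, and $H(v)\le Cv^{1+\beta'}$. So \eqref{eq} gives, on $\Lambda_\delta$,
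$$F_T(n-v)\le CF_T^{-1}g+CF_T^{-\beta'}|x|^{\alpha-b}\le C\big(F_T^{-1}+F_T^{-\beta'}T^{(\beta-\beta')/\beta}\big)g .$$
This is $o(g)$ if $\beta'$ is close to $\beta$, since $F_T\ge T^{1/2}$. This proves \eqref{claim}.

By \eqref{claim}, monotonicity of $H$ and (H), uniformly on $\Lambda_\delta$,
$$H(v(x,Ts))=\big((C_{\alpha,d}\chi(s))^{1+\beta}+o(1)\big)H(|x|^{\alpha-d}/F_T).$$
Therefore $I_T(s)\to\kappa\chi(s)^{1+\beta}$, and
$$Ee^{-\int\chi\,d\xi_T}\to\exp\Big\{\kappa\int_0^1\chi^{1+\beta}ds\Big\}=Ee^{-\int\chi\,d\xi}.$$
Thus the Laplace transforms of any vector of increments of $\xi_T$ over disjoint intervals converge on the positive orthant. After an exponential tilting they converge in a neighborhood of $0$, so the tilted laws converge weakly. The original laws then converge vaguely to a probability law, hence weakly. This proves $\xi_T\Rightarrow_f\xi$.

{\it Step 4. Tightness.} Take $\chi=\theta\one_{[t_1,t_2]}$ with $\theta\ge1$. The first term in \eqref{lap} is non-positive. By \eqref{h} and the definition of $n$,
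$$H(v)\le\theta\,n\,h(g_T/F_T),\qquad\int_0^Tn(\cdot,s)\,ds\le\theta\,T(t_2-t_1)\,g_T/F_T .$$
The functions $\Psi n$ and $n\,h(g_T/F_T)$ belong to $\cR$ for each $s$. Lemma \ref{mean}(i) and \eqref{bd} therefore give
\begin{align*}
\log Ee^{-\theta(\xi_T(t_2)-\xi_T(t_1))}&\le C\theta^2(t_2-t_1)\big(TF_T^{-2}+T\lambda(H(g_T/F_T))\big)\\
&\le C\theta^2(t_2-t_1),
\end{align*}
with $C$ independent of $\theta,t_1,t_2$ and of large $T$. Take $\theta=2^{j/2}$. The probability that $\xi_T$ decreases by more than $2^{-j/4}$ between the endpoints of a given dyadic interval of length $2^{-j}$ is then at most $C\exp(-2^{j/4})$.

Let $\Delta(y,\delta)=\sup_{0\le t-s\le\delta}(y(s)-y(t))$. An interval with dyadic endpoints and length at most $2^{-l}$ is a union of non-overlapping dyadic intervals of lengths $2^{-j}$, $j\ge l$, with at most two of each length. As $\xi_T$ is continuous,
\begin{equation}\label{chain}
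P\Big(\Delta(\xi_T,2^{-l})>2\sum_{j\ge l}2^{-j/4}\Big)\le C\sum_{j\ge l}2^j\exp(-2^{j/4}).
\end{equation}
Both series tend to $0$ as $l\to\infty$.

If $t_1<t_2<t_3\le t_1+\delta$, then
$$y(t_1)-\Delta(y,\delta)\le y(t_2)\le y(t_3)+\Delta(y,\delta).$$
So $y(t_2)$ is within $\Delta(y,\delta)$ of the segment joining $y(t_1)$ and $y(t_3)$, and \eqref{chain} controls the $M_1$-modulus. The same inequalities bound the oscillation of $y$ on $[t,t+\delta]$ by $|y(t+\delta)-y(t)|+2\Delta(y,\delta)$. With Step 3 and the stochastic continuity of $\xi$, this controls $\sup|\xi_T|$ and the oscillations near $0$ and $1$. These are the conditions for $M_1$-tightness in Whitt (2002, Theorem 12.12.3). \hfill$\Box$
\medskip

\noindent
{\bf Proof of Theorem \ref{class}.} We first show that
\begin{equation}\label{Z}
x\in Z(\varphi)\quad\text{if and only if}\quad\cT_u\varphi(x)=0\ \text{ for all }u\ge0 .
\end{equation}
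The direct implication holds because $p_u$ is radial. For the converse, let $\varphi_x$ be the average of $\varphi(x+\cdot)$ over the orthogonal group. Then
$$\cT_u\varphi(x)=(2\pi)^{-d}\int e^{-u|y|^\alpha}\widehat{\varphi_x}(y)\,dy ,$$
and $\widehat{\varphi_x}$ is radial. If this vanishes for all $u$, uniqueness of Laplace transforms gives $\varphi_x=0$.

(iv)$\Rightarrow$(iii). Points of $Z(\varphi)$ are covered by \eqref{Z}. Let $x$ lie in a component $U$ of the complement on which, say, $\varphi\ge0$. Let $W$ be Brownian motion started at $x$, $P_r$ its semigroup, and $\tau$ its exit time from $U$. Since $\partial U\subset Z(\varphi)$, $P_r\varphi$ vanishes on $\partial U$ for all $r$. By the strong Markov property, $P_r\varphi(x)=E(\varphi(W_r);\tau>r)\ge0$. By subordination, $\cT_u\varphi(x)\ge0$ for all $u$.

(iii)$\Rightarrow$(i). By Theorem \ref{main}(a), $\gr\la X_T,\varphi\ra$ converges in law to the projection $\la X^\sharp,\varphi\ra$. Under (iii) each projected arc runs monotonically along the segment of its jump. So this curve is $\gr\la X,\varphi\ra$, and (i) follows from the definition of the $M_1$-distance.

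(i)$\Rightarrow$(ii) holds because the $M_2$-distance is at most the $M_1$-distance.

(ii)$\Rightarrow$(iv). Let $K$ and $K_0$ be the ranges of $\la X^\sharp,\varphi\ra$ and $\gr\la X,\varphi\ra$. The arcs are connected, so $K_0\subset K$. In the Hausdorff metric, the graph of $\la X_T,\varphi\ra$ converges in law to $K$ by Theorem \ref{main}(a), and to $K_0$ by (ii). Thus $K$ and $K_0$ have the same law. The bounded functional
$$K\mapsto\int_{[0,1]\times\R}e^{-|y|}\big(1\wedge\operatorname{dist}(y,K)\big)\,dy$$
is strictly decreasing under inclusion of compact sets, so $K=K_0$ a.s.

It follows that, for every atom $(s,x,z)$ of $\Pi$, all the values $G_u\varphi(x)$ lie between $0$ and $G\varphi(x)$. The set of $x$ for which this fails is open, and $\Pi$ has atoms over every non-empty open set. So it holds for all $x$. In particular $G\varphi(x)=0$ forces $x\in Z(\varphi)$, by \eqref{Z}. Hence $G\varphi$ has a constant sign on each component of $\R^d\setminus Z(\varphi)$. On that component, $\varphi=\lim_{u\to0}G_u\varphi/u$ has the same sign or vanishes. This is (iv).

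If $\lambda(\varphi)\ne0$, then $Z(\varphi)$ is empty, which gives the last assertion of (b).

For (a), write $\varphi=\varphi_1-\varphi_2$ with non-negative $\varphi_1,\varphi_2\in\cS$ (Bojdecki et al, 2006). By (b), each $\la X_T,\varphi_i\ra$ is $M_1$-tight along any sequence $T\to\infty$. An $M_1$-compact set is relatively $S$-compact (Balan et al, 2016, Section 3.2). Relative $S$-compactness means that the supremum norm and, for each $\eta>0$, the number of $\eta$-oscillations are bounded on the set. This property is preserved under differences, so $\la X_T,\varphi\ra$ is uniformly $S$-tight. Uniform $S$-tightness and convergence of finite-dimensional distributions imply convergence in $S$ (Jakubowski, 1997, Theorem 3.5). \hfill$\Box$
\medskip

\noindent
{\bf Proof of Proposition \ref{center}.} For large $u$ let $b_u=u^{-d/\alpha}a_{u^{1+d/\alpha}}$. This varies regularly with index $(1-d\beta/\alpha)/(1+\beta)<0$. We claim that, for continuous $f$ with $|f|\le\cT_uw$ and $u\ge u_0$,
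\begin{equation}\label{init}
E|\la N_0-\lambda,f\ra|\le Cb_u .
\end{equation}
We may assume $f\ge0$. Let $\widetilde N$ be the system with Poisson initial state. For $\theta>0$ the function $v_t(x)=1-Ee^{-\theta\la N^x_t,f\ra}$ satisfies
$$v_t=\cT_t(1-e^{-\theta f})-V\int_0^t\cT_{t-s}H(v_s)\,ds\le\theta\cT_tf .$$
So $Ee^{-\theta\la\widetilde N_t,f\ra}=e^{-\lambda(v_t)}$ is monotone in $t$. Since $E\widetilde N_t=\lambda$, this also shows that the equilibrium state exists. Moreover
\begin{align*}
\log Ee^{-\theta\la\widetilde N_t-\lambda,f\ra}&\le\theta^2\lambda(f^2)+V\int_0^\infty\lambda(H(\theta\cT_sf))\,ds\\
&\le C\theta^2u^{-d/\alpha}+C\theta\int_u^\infty h(\theta s^{-d/\alpha})\,ds .
\end{align*}
Take $\theta=1/b_u$. The first term is bounded because $a_t\ge t^{1/2}$ for large $t$. Use \eqref{h} with $d\beta'>\alpha$. The second term is then at most
$$C\theta u\,h(\theta u^{-d/\alpha})=Cu^{1+d/\alpha}H(1/a_{u^{1+d/\alpha}})\le C .$$
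A centered random variable $Y$ satisfies $E|Y|=2EY^-\le2Ee^{-Y}$. So \eqref{init} holds for $\widetilde N_t$, uniformly in $t\ge0$. By Fatou's lemma it holds in equilibrium.

In both cases $N_0$ is translation invariant with finite intensity. By the ergodic theorem (Daley and Vere-Jones, 2008, Section 12.2), $N_0(B_R)/\lambda(B_R)$ has an a.s. limit. The function $\cT_u\varphi_0$ is a mixture of uniform densities on balls whose radii drift to infinity as $u\to\infty$, so $\la N_0,\cT_u\varphi_0\ra$ has the same limit. By \eqref{init} that limit is $1$, which proves (D).

Finally, \eqref{norm} and \eqref{init} give
$$E\sup_{t\le1}\|\overline X_T(t)-X_T(t)\|\le\frac C{F_T}\Big(1+\int_{u_0}^Tb_u\,du\Big).$$
In large dimensions the index of $b_u$ is less than $\frac1{1+\beta}-1$, so the integral is $o(a_T)$. In the critical dimension the index equals $\frac1{1+\beta}-1$, and the integral is $O(Tb_T)=O(T^{-1/\beta}a_{T^{2+1/\beta}})$. This is $o(F_T)$, because by \eqref{sup}
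$$\frac{H(T^{-1/\beta}/F_T)}{H(1/a_{T^{2+1/\beta}})}=(1+\beta)\,\omega_T(T)\to0 .$$
\hfill$\Box$
\medskip

\noindent
{\bf Proof of Proposition \ref{nec}.} As before we may assume \eqref{dom} for $\mu=N_0$. Let
$$\varrho_T(R)=\mu(B_{RT^{1/\alpha}})/\lambda(B_{RT^{1/\alpha}}).$$
These functions are uniformly bounded, and $R^d\varrho_T(R)$ is non-decreasing. By Helly's theorem, any sequence $T\to\infty$ has a subsequence along which $\varrho_T$ converges to a bounded function $\varrho$ at its continuity points. By \eqref{mt}, along this subsequence and for $|x|=o(T^{1/\alpha})$,
$$m_{Ts}(x)\to m(s):=\int_0^\infty\varrho(Rs^{1/\alpha})\,\varpi(dR).$$
Apart from \eqref{dom}, the proof of Theorem \ref{main} uses (D) only through this limit, in \eqref{lln} and \eqref{claim}. It therefore shows that along the subsequence $X_T(1)$ converges to the law given in that theorem, with the L\'evy exponent multiplied by $\int_0^1m(s)ds$. So $\int_0^1m(s)ds=1$ for every subsequential limit $\varrho$.

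Each $\varrho(t^{1/\alpha}\,\cdot)$ is such a limit too. Hence $\int_0^tm(s)ds=t$ for all $t>0$, and $m=1$ a.e. For real $\tau$, the formula for the moments of the stable law gives
\begin{align*}
\int R^{i\tau}\varpi(dR)&=\frac{d+i\tau}d\int|x|^{i\tau}p_1(x)\,dx\\
&=\frac{d+i\tau}d\,2^{i\tau}\,\frac{\Gamma(\frac{d+i\tau}2)\Gamma(1-\frac{i\tau}\alpha)}{\Gamma(\frac d2)\Gamma(1-\frac{i\tau}2)}\ne0 .
\end{align*}
By Wiener's Tauberian theorem on the multiplicative group $(0,\infty)$, the bounded function $\varrho-1$ vanishes a.e. By monotonicity of $R^d\varrho(R)$ it vanishes everywhere. Thus $\varrho_T(1)\to1$, which is (D). \hfill$\Box$

\section{Comments and questions of interpretation}

\subsection{The origin of the jumps}

Bojdecki et al (2007b, Section 4.2) ask why jumps appear in the critical and large dimensions but not in the intermediate ones. For large dimensions the proof gives a rigorous account. Each jump comes from a single branching event, in which about $za_T$ particles are born at a point $x$ within a distance of order one from the origin. To first order their descendants follow the mean flow. During the next $u$ units of time they add $zG_u\varphi(x)$ to $\la X_T,\varphi\ra$. The time scaling compresses this into an instant, and the arc \eqref{arc} records what happens within it.

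For the other dimensions the following reading is heuristic. A large family born at $x$ needs a time of order $|x|^\alpha$ to make its contribution. In the critical dimension, the proof of Theorem \ref{main}(b) shows that the limit comes from the region $1\ll|x|^\alpha\ll T$. The contribution is still instantaneous on the scale $T$. But from so far away a family feels $\varphi$ only through $\lambda(\varphi)$, so the contribution is monotone in time, as $M_1$-convergence requires. In intermediate dimensions the dominant families are born where $|x|^\alpha$ is of order $T$. Their contributions are spread over macroscopic times, which produces continuity and long range dependence.

\subsection{Further questions}

Our results give no rate of convergence, and we have not studied whether (H) is necessary. For a general state satisfying (D), the difference $\overline X_T-X_T$ is an explicit linear function of $N_0-\lambda$ and need not be negligible. It would be interesting to identify initial states for which it has a non-trivial limit.

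\section*{References}
\begingroup
\parindent0pt\parskip5pt

Avram, F. and Taqqu, M.S. (1992) Weak convergence of sums of moving averages in the $\alpha$-stable domain of attraction, {\it Ann. Probab.} 20, 483-503.

Balan, R., Jakubowski, A. and Louhichi, S. (2016) Functional convergence of linear processes with heavy-tailed innovations, {\it J. Theor. Probab.} 29, 491-526.

Billingsley, P. (1999) Convergence of Probability Measures, Second Edition, Wiley.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987) Regular Variation, Cambridge University Press.

Birkner, M. and Z\"ahle, I. (2007) A functional CLT for the occupation time of a state-dependent branching random walk, {\it Ann. Probab.} 35, 2063-2090.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2006) Limit theorems for occupation time fluctuations of branching systems I: long-range dependence, {\it Stoch. Proc. Appl.} 116, 1-18.

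Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007a) A long range dependence stable process and an infinite variance branching system, {\it Ann. Probab.} 35, 500-527.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007b) Occupation time fluctuations of an infinite variance branching system in large dimensions, {\it Bernoulli} 13, 20-39; arXiv:math/0511745.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2009) Occupation times of branching systems with initial inhomogeneous Poisson states and related superprocesses, {\it Electron. J. Probab.} 14, 1328-1371.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2010) Particle systems with quasi-homogeneous initial states and their occupation time fluctuations, arXiv:1002.4152.

Chevyrev, I., Korepanov, A. and Melbourne, I. (2024) Superdiffusive limits beyond the Marcus regime for deterministic fast-slow systems, arXiv:2312.15734.

Daley, D.J. and Vere-Jones, D. (2008) An Introduction to the Theory of Point Processes, Vol. II, Second Edition, Springer.

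Dawson, D.A. (1993) Measure-Valued Markov Processes, {\it Lect. Notes Math.} 1541, Springer.

Freitas, A.C.M., Freitas, J.M., Melbourne, I. and Todd, M. (2024) Convergence to decorated L\'evy processes in non-Skorohod topologies for dynamical systems, arXiv:2310.00978.

Gorostiza, L.G. and Wakolbinger, A. (1991) Persistence criteria for a class of critical branching particle systems in continuous time, {\it Ann. Probab.} 19, 266-288.

Iscoe, I. (1986) A weighted occupation time for a class of measure-valued branching processes, {\it Probab. Th. Rel. Fields} 71, 85-116.

Jakubowski, A. (1997) A non-Skorohod topology on the Skorohod space, {\it Electron. J. Probab.} 2, no. 4.

Ledger, S. (2016) Skorokhod's M1 topology for distribution-valued processes, {\it Electron. Commun. Probab.} 21, no. 34.

Louhichi, S. and Rio, E. (2011) Functional convergence to stable L\'evy motions for iterated random Lipschitz mappings, {\it Electron. J. Probab.} 16, 2452-2480.

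Melbourne, I. and Varandas, P. (2020) Convergence to a L\'evy process in the Skorohod $M_1$ and $M_2$ topologies for nonuniformly hyperbolic systems, including billiards with cusps, arXiv:1809.06572.

Mi\l o\'s, P. (2009) Occupation time fluctuation limits of infinite variance equilibrium branching systems, arXiv:0802.0187.

Skorohod, A.V. (1956) Limit theorems for stochastic processes, {\it Theory Probab. Appl.} 1, 261-290.

Talarczyk, A. (2026) Large time behavior of critical marked Hawkes processes with heavy tailed marks and related branching particle systems, arXiv:2605.02420.

Whitt, W. (2002) Stochastic-Process Limits, Springer.

\endgroup
\end{document}
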